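\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.4cm,right=3.4cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\qw}{\mathcal{W}}
\newcommand{\qv}{\mathcal{V}}
\def\vol{{\rm vol}}

\title{A short proof and a correction of the $L_p$ Steiner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tatarko and Werner expanded the $L_p$ affine surface area of the parallel body $K+tB^n_2$ in a series, and stated the expansion for all $t$ below the minimum of the support function of $K$. In that generality the statement is false: the series can diverge for an ellipse.

We give a short proof, by means of one holomorphic function, of what is true under the same hypotheses. The formula holds whenever its series converges. The series converges for $t$ below the least principal radius of curvature, and on the whole original range it is Euler summable to the asserted value. Ellipsoids show that the curvature bound is sharp in every dimension and for every $p$, except when $n/(n+p)$ is a positive integer. In that case the series terminates.
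\end{abstract}

\section{Introduction and Results}

\subsection{Introduction}

By Steiner's formula, the volume of the parallel body $K+tB^n_2$ of a convex body $K\subset\R^n$ is a polynomial in $t$. Its coefficients give the quermassintegrals, on which much of the Brunn Minkowski theory is built \cite{Schneider}. In the $L_p$ Brunn Minkowski theory, volume is, up to a factor $n$, the member $p=0$ of the family of $L_p$ affine surface areas $as_p$. These were defined by Lutwak \cite{Lu96} for $p>1$ and extended to all $p\ne-n$ by Sch\"utt and Werner \cite{SW}.

Tatarko and Werner \cite{TW1} found the corresponding expansion of $as_p(K+tB^n_2)$. It is in general an infinite series, and it connects the classical quermassintegrals with the dual ones of \cite{Lu75}. They went on to study its coefficients in \cite{TW2,TW3}, where the formula is quoted from \cite{TW1}. We know of no other proof.

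This note simplifies the proof and corrects the statement. We do not prove the main theorem of \cite{TW1} literally as it stands, because it has counterexamples. We keep all of its hypotheses and coefficients, show that divergence of the series is the only way in which it can fail, and sum the series also when it diverges.

\subsection{Results}

Throughout, $n\geq2$ and $K\subset\R^n$ is a convex body of class $C^2_+$ with the origin in its interior. This includes the normalization of \cite{TW1}, where the origin is the centroid. We write $h_K$ for the support function, $f_K$ for the curvature function and $r_1\leq\dots\leq r_{n-1}$ for the principal radii of curvature. For real $p\neq-n$ put
\[
a=\frac{n}{n+p},\qquad b=\frac{n(1-p)}{n+p},\qquad
\beta(K)=\min_{S^{n-1}}h_K,\qquad r(K)=\min_{S^{n-1}}r_1 .
\]
The $L_p$ quermassintegrals of \cite{TW1} are
\begin{equation}\label{W}
\qw_{m,k}=\int_{S^{n-1}}f_K^{\,a}\,h_K^{\,b-k+m}\,A^m\,d\sigma,\qquad k\geq m\geq0,
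\end{equation}
where $\sigma$ is the surface measure of the sphere and $A^m$ is the polynomial in the principal curvatures given in (\ref{A}) below. The main theorem of \cite{TW1} asserts that
\begin{equation}\label{Steiner}
as_p(K+tB^n_2)=\sum_{m=0}^\infty T_m(t),\qquad\text{where}\quad
T_m(t)=\sum_{k=m}^\infty\binom{b}{k-m}\qw_{m,k}\,t^k,
\end{equation}
for all $0\leq t<\beta(K)$. We prove the following.

\begin{theoremA}
Let $p\neq-n$ and $0\leq t<\beta(K)$. Then each series $T_m(t)$ converges absolutely. Moreover:
\begin{itemize}
\item[(i)] Formula (\ref{Steiner}) holds if $t<r(K)$, and also if $a$ is a nonnegative integer.
\item[(ii)] Formula (\ref{Steiner}) holds whenever $\sum_m T_m(t)$ converges.
\item[(iii)] Formula (\ref{Steiner}) always holds in the sense of Euler summation. That is, with $q=t/r(K)$,
\[
as_p(K+tB^n_2)=\sum_{j=0}^\infty\frac1{(1+q)^{j+1}}\sum_{m=0}^j\binom jm q^{j-m}\,T_m(t).
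\]
\end{itemize}
\end{theoremA}

The bound $r(K)$ in (i) cannot be improved.

\begin{theoremB}
Let $p\neq-n$ be such that $a\notin\N=\{1,2,\dots\}$. Let $E\subset\R^n$ be the centered ellipsoid with semiaxes $1,\dots,1,\varepsilon$, where $0<\varepsilon<1$. Then $r(E)=\varepsilon^2$ and $\beta(E)=\varepsilon$, and for $K=E$ the series $\sum_mT_m(t)$ diverges whenever $\varepsilon^2<t<\varepsilon$.
\end{theoremB}

The simplest instance can be checked at once. For $n=2$ and $p=1$ we have
\[
T_m(t)=\binom{2/3}{m}\,t^m\int_{S^1}f_K^{\,2/3-m}\,d\sigma .
\]
Take the ellipse with semiaxes $1$ and $1/4$, and $t=1/5<\beta(K)$. The radius of curvature $f_K$ has minimum $1/16$, so $f_K<1/10$ on an arc. Hence $|T_m(t)|\geq c\,2^m\big|\binom{2/3}{m}\big|$ for some $c>0$, and this tends to infinity.

\vskip 2mm
Let us compare the two proofs. We start, as \cite{TW1} does, from the integral (\ref{start}) below, and the multinomial computation that produces $A^m$ is also taken from there. In \cite{TW1} the case $a\in\N$ is multiplied out first. The general case is then treated by analogy, by expanding $(1+X)^a$ in powers of $X=\prod_i(1+t/r_i)-1$ and regrouping a product of series. For $a\notin\N$ that expansion diverges once $X>1$. Even for the unit ball it therefore reaches no further than $t=2^{1/(n-1)}-1$.

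We instead keep $t$ fixed in the support function and replace it by a complex variable in the curvature function. The $T_m(t)$ are then the terms of the Taylor series of a single function whose domain of holomorphy is evident. No preliminary case and no product of series is needed, and convergence follows without estimating the $A^m$. The entire proof of Theorem A is Section \ref{proofA}.

\section{Background}

\subsection{Background from differential geometry}

We use the following facts from \cite[Section 2.5]{Schneider}. A convex body $K$ is $C^2_+$ if and only if $h_K$ is $C^2$ on $\R^n\setminus\{0\}$ and its Hessian at each $u\in S^{n-1}$ is positive definite on $u^\perp$. The eigenvalues on $u^\perp$ are the radii $r_i(u)$, which are thus continuous, and $f_K=r_1\cdots r_{n-1}$. We regard the principal curvatures $k_i=1/r_i$ as functions on the sphere. Their normalized elementary symmetric functions $H_j$ are determined by
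\begin{equation}\label{H}
\prod_{i=1}^{n-1}(1+zk_i)=1+\sum_{j=1}^{n-1}\binom{n-1}{j}H_j\,z^j .
\end{equation}

For $t\geq0$ we have $h_{K+tB^n_2}(x)=h_K(x)+t|x|$, and the Hessian of $|x|$ at $u$ is the identity on $u^\perp$. So $K+tB^n_2$ is $C^2_+$, with principal radii $r_i+t=r_i(1+tk_i)$.

\subsection{Background from affine geometry}

The $L_p$ affine surface area of a $C^2_+$ body is $as_p(K)=\int_{S^{n-1}}f_K^{\,a}h_K^{\,b}\,d\sigma$, see \cite{Lu96,SW}. Applied to the parallel body, this reads
\begin{equation}\label{start}
as_p(K+tB^n_2)=\int_{S^{n-1}}f_K^{\,a}\,(h_K+t)^b\prod_{i=1}^{n-1}(1+tk_i)^a\,d\sigma .
\end{equation}

\subsection{Background from complex analysis}

Complex powers are principal values. Besides Taylor's theorem and the identity theorem for holomorphic functions, we need two textbook facts. First, let $\Omega\subset\C$ be open and let $g(u,z)$ be continuous on $S^{n-1}\times\Omega$ and holomorphic in $z$. Then its integral in $u$ over a Borel set is holomorphic on $\Omega$ and may be differentiated under the integral sign. Second, by Abel's theorem, if $t>0$ and $\sum c_mt^m$ converges, then $\sum c_mx^m\to\sum c_mt^m$ as $x\uparrow t$.

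The summation method in Theorem A (iii), and the substitution by which we obtain it, go back to Euler; see \cite[Chapter VIII]{Hardy}.

\section{The Steiner formula and its range}

\subsection{The general case}

The coefficients in (\ref{W}), denoted by $A^m_p$ in \cite{TW1}, are
\begin{equation}\label{A}
A^m=\sum_{\substack{i_1,\dots,i_{n-1}\geq0\\ i_1+2i_2+\dots+(n-1)i_{n-1}=m}}
\binom{a}{|i|}\frac{|i|!}{i_1!\cdots i_{n-1}!}\prod_{j=1}^{n-1}\left[\binom{n-1}{j}H_j\right]^{i_j},
\end{equation}
where $|i|=i_1+\dots+i_{n-1}$. In \cite{TW2,TW3} the series (\ref{Steiner}) is ordered by powers of $t$, as
\begin{equation}\label{V}
\sum_{k=0}^\infty\qv_k\,t^k,\qquad \qv_k=\sum_{m=0}^k\binom{b}{k-m}\qw_{m,k}.
\end{equation}
The next theorem, from which Theorem B will follow, shows that this does not help.

\begin{theorem}\label{div}
The series (\ref{V}) has the sum $as_p(K+tB^n_2)$ for $0\leq t<\min\{r(K),\beta(K)\}$. If $r(K)<t<\beta(K)$, then both (\ref{Steiner}) and (\ref{V}) diverge in each of the following cases:
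\begin{itemize}
\item[(i)] $a<0$;
\item[(ii)] $a>0$, $a\notin\N$, and either $n=2$ or $\min r_2>r(K)$.
\end{itemize}
\end{theorem}

By uniqueness of power series, in these cases no power series in $t$, whatever its coefficients, represents $as_p(K+tB^n_2)$ on all of $[0,\beta(K))$. We do not decide convergence at $t=r(K)$, or beyond $r(K)$ when $a>0$ is not an integer and $\min r_2=r(K)$. Parts (ii) and (iii) of Theorem A apply there as well.

\subsection{Local version and mixed affine surface areas}

\begin{theorem}\label{local}
Let $a,b$ be arbitrary real numbers and let $\omega\subset S^{n-1}$ be a Borel set. Theorem A remains true if the integrals (\ref{W}) are taken over $\omega$ and $as_p(K+tB^n_2)$ is replaced by
\[
\int_\omega f_{K+tB^n_2}^{\,a}\,h_{K+tB^n_2}^{\,b}\,d\sigma .
\]
\end{theorem}

With $a,b$ as before, this is the corrected form of the local formula for the measures $\mathcal S_{m,k}(K,\omega)$ of \cite{TW1}. With $\omega=S^{n-1}$, $a=\frac{n-s}{n+p}$ and $b=(1-p)a$, it is the corrected form of their formula for the mixed affine surface areas $as_{p,s}$. The classical case $p=0$ has $(a,b)=(1,1)$, and the dual case $p=\pm\infty$ has $(a,b)=(0,-n)$. In both, $a$ is a nonnegative integer, so the original range of $t$ is valid.

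\section{Proofs}

We write $r=r(K)$ and $\Omega=\C\setminus(-\infty,-r]$.

\subsection{Proof of Theorem A and Theorem \ref{local}}\label{proofA}

Fix $0\leq t<\beta(K)$. For $z\in\Omega$ let
\[
\Phi(u,z)=\prod_{i=1}^{n-1}\big(1+zk_i(u)\big)^a,\qquad
G(z)=\int_{S^{n-1}}f_K^{\,a}\,(h_K+t)^b\,\Phi(\cdot,z)\,d\sigma .
\]
Since $0<k_i\leq1/r$, none of the numbers $1+zk_i$ lies in $(-\infty,0]$. Hence $\Phi$ is continuous, and holomorphic in $z$, and $G$ is holomorphic on $\Omega$. By (\ref{start}),
\[
G(t)=as_p(K+tB^n_2).
\]

For small $z>0$ the sum on the right of (\ref{H}) has positive terms and is less than $1$. The binomial series and the multinomial theorem then expand the $a$-th power of (\ref{H}) in an absolutely convergent series, in which the coefficient of $z^m$ is (\ref{A}). So $A^m(u)$ is the $m$-th Taylor coefficient of $\Phi(u,\cdot)$ at $0$, and that of $G$ is
\begin{equation}\label{c}
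c_m=\int_{S^{n-1}}f_K^{\,a}\,(h_K+t)^b\,A^m\,d\sigma .
\end{equation}
As $t<\beta(K)$, the series $(h_K+t)^b=\sum_{l\geq0}\binom bl h_K^{\,b-l}t^l$ converges absolutely and uniformly on the sphere. Inserting it in (\ref{c}) shows that $T_m(t)$ converges absolutely and that
\[
T_m(t)=c_m t^m .
\]
Thus (\ref{Steiner}) says exactly that $G$ equals its Taylor series at the point $z=t$.

\vskip 2mm
\noindent
(i) This is so for $t<r$, because $\Omega$ contains the disc $|z|<r$. It is also so when $a$ is a nonnegative integer, because then $G$ is a polynomial.

\vskip 2mm
\noindent
(ii) Suppose that $t>0$ and that $\sum c_mt^m$ converges. Then $\sum c_mz^m$ is holomorphic for $|z|<t$, and the identity theorem gives
\begin{equation}\label{agree}
G(z)=\sum_{m=0}^\infty c_mz^m\qquad\text{on the connected set }\Omega\cap\{|z|<t\}.
\end{equation}
Let $z\uparrow t$ and apply Abel's theorem.

\vskip 2mm
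\noindent
(iii) The map $w\mapsto rw/(1-w)$ sends the unit disc onto the half-plane $\operatorname{Re}z>-r/2$, which lies in $\Omega$. For small $|w|$,
\[
\frac1{1-w}\,G\Big(\frac{rw}{1-w}\Big)=\sum_{m=0}^\infty\frac{c_mr^mw^m}{(1-w)^{m+1}}
=\sum_{j=0}^\infty w^j\sum_{m=0}^j\binom jm c_mr^m .
\]
The left side is holomorphic in the unit disc, so it equals the right side for all $|w|<1$. Take $w=q/(1+q)$. The left side becomes $(1+q)G(t)$, and $q^jc_mr^m=q^{j-m}T_m(t)$. This proves Theorem A.

\vskip 2mm
Neither the values of $a$ and $b$ nor the domain of integration played a role, so Theorem \ref{local} is proved as well. \qed

\subsection{Proof of Theorem \ref{div}}

The function
\[
F(z)=\int_{S^{n-1}}f_K^{\,a}\,(h_K+z)^b\,\Phi(\cdot,z)\,d\sigma
\]
is holomorphic on $\Omega\cap\{|z|<\beta(K)\}$, and $F(t)=as_p(K+tB^n_2)$. By Leibniz' rule its Taylor coefficients at $0$ are the $\qv_k$. This gives the first assertion.

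Now let $r<t<\beta(K)$ and choose $s\in(r,t)$. The set $U=\{u\in S^{n-1}: r_1(u)<s\}$ is open and not empty.

\vskip 2mm
\noindent
(i) Let $a<0$. Each factor $(1-zk_i)^a$ of $\Phi(u,-z)$ has positive Taylor coefficients and constant term $1$. Therefore, for $m\geq1$,
\[
(-1)^mA^m\geq\left|\binom am\right|k_1^m\geq\frac{|a|}{m}\,k_1^m .
\]
Since $k_1>1/s$ on $U$, both $|T_m(t)|=|c_m|t^m$ and $|\qw_{m,m}|t^m$ are at least $C(t/s)^m/m$, with $C>0$ independent of $m$. So they tend to infinity. Moreover $b=(n+1)a-n<0$, so all summands of $\qv_k$ have the sign $(-1)^k$ and $|\qv_k|\geq|\qw_{k,k}|$. Hence both series diverge.

\vskip 2mm
\noindent
(ii) We use the classical device of computing the jump across the cut. If $n\geq3$, choose $s$ so that also $s<\min r_2$. Then $1-sk_i>0$ for $i\geq2$, while $1-sk_1<0$ exactly on $U$. As $a>0$, the power $\zeta^a$ extends continuously to the closed upper half-plane. Hence
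\[
\lim_{y\downarrow0}\operatorname{Im}G(-s+\mathrm{i}y)
=\sin(\pi a)\int_Uf_K^{\,a}\,(h_K+t)^b\prod_{i=1}^{n-1}|1-sk_i|^a\,d\sigma\neq0 .
\]
If $\sum T_m(t)$ converged, then by (\ref{agree}) this limit would be $\operatorname{Im}\sum c_m(-s)^m=0$, because the $c_m$ are real. So (\ref{Steiner}) diverges. The same argument applies to $F$ and (\ref{V}); the only change is that $h_K-s$, which is positive, replaces $h_K+t$ in the limit. \qed

\subsection{Proof of Theorem B}

The support function of $E$ is $h(x)=\langle Mx,x\rangle^{1/2}$ with $M=\operatorname{diag}(1,\dots,1,\varepsilon^2)$. On the sphere its range is $[\varepsilon,1]$, so $\beta(E)=\varepsilon$. Its Hessian at $u\in S^{n-1}$ is
\[
h^{-1}M-h^{-3}\,Mu\otimes Mu .
\]
This map annihilates $u$ and multiplies every vector orthogonal to $u$ and $e_n$ by $1/h$. Since $|Mu|^2=(1+\varepsilon^2)h^2-\varepsilon^2$, its trace is $(n-2)/h+\varepsilon^2/h^3$. Consequently
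\[
r_1=\frac{\varepsilon^2}{h^3},\qquad r_i=\frac1h\geq1\quad\text{for }2\leq i\leq n-1 .
\]
Thus $r(E)=\varepsilon^2<1$, and Theorem \ref{div} applies to every $a=n/(n+p)\notin\N$. \qed

\end{document}
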